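\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Bigelow's state sum as a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using no Reidemeister moves, that Bigelow's
diagrammatic state sum computes the Alexander polynomial.
The determinant formula behind the proof also yields his vector valued
invariant of oriented tangles.
\end{abstract}

\maketitle

\section{Introduction}

Write $\nabla(L)$ for the Alexander polynomial of an oriented link $L$ in
Conway's normalization. Thus $\nabla(\text{unknot})=1$, and
\begin{equation}\label{eq:skein}
\nabla(L_+)-\nabla(L_-)=(q-q^{-1})\,\nabla(L_0)
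\end{equation}
whenever $L_+$, $L_-$ and $L_0$ differ only by a positive crossing, a
negative crossing and their oriented smoothing.
Bigelow \cite{big} defined a state sum $\Delta(T)$ for a tangle diagram $T$
with two endpoints, and proved that it is an explicit monomial times the
Alexander polynomial of the closure $\hat T$.
Our purpose is to simplify the proof of that theorem.

The original proof constructs a planar algebra, passes to a quotient, and
checks the Reidemeister moves there. The third move has $125$ terms on each
side. Kennedy's multivariable version \cite{ken} uses the same expansion.
Bigelow, Ramos and Yi \cite{bry} treat a version for closed braids by skein
induction, after checking the braid relation by computer.

We observe that, in the exterior algebra on the edges of $T$, the seven
resolutions of a crossing add up to a product of two vectors.
So $\Delta(T)$ is a single determinant. The skein relation lets us choose the
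crossings as we please, and for a suitable choice the matrix is visibly
singular or triangular. We never need to know in advance that $\Delta$ is an
invariant. About $\nabla$ we use only its defining properties above, and their
standard consequence that it vanishes on split links.

The other ingredients are classical. Up to rescaling, our two vectors are the
linearized Wirtinger relations. Hartley \cite{har} normalized the Wirtinger
determinant using turning numbers, and a version indexed by edges appears in
\cite{bv}. Kauffman and Saleur \cite{ks} used exterior algebra to pass between
determinants and state models for $\nabla$. Induction to ascending diagrams is
the method of Lickorish and Millett \cite{lm}, and Lemma~\ref{lem:whitney} is
Whitney's formula \cite{whi}. What we add is the factorization of Bigelow's
rule, and the short route to his theorem that it opens.

Section~\ref{sec:defn} recalls the state sum, Section~\ref{sec:ext} turns it
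into a determinant, and Section~\ref{sec:main} proves the theorem.
Section~\ref{sec:tangles}, which that proof does not need, recovers Bigelow's
extension to tangles with more endpoints.

\section{Definition of the state sum}
\label{sec:defn}

Let $T$ be a diagram of an oriented tangle in a disk. Closed components are
allowed. Until Section~\ref{sec:tangles} there are just two endpoints.
Cutting both strands at every crossing divides $T$ into \emph{edges}.
We name the edges at a crossing, which need not be distinct, and define its
sign $\eps$, as follows.
\[
\begin{tikzpicture}[scale=0.55]
\draw (1,-1) node[right]{$b$} -- (0.2,-0.2);
\draw[->] (-0.2,0.2) -- (-1,1) node[left]{$c$};
\draw[->] (-1,-1) node[left]{$a$} -- (1,1) node[right]{$d$};
\node at (0,-1.9) {$\eps=1$};
\begin{scope}[xshift=7cm]
\draw (-1,-1) node[left]{$a$} -- (-0.2,-0.2);
\draw[->] (0.2,0.2) -- (1,1) node[right]{$d$};
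\draw[->] (1,-1) node[right]{$b$} -- (-1,1) node[left]{$c$};
\node at (0,-1.9) {$\eps=-1$};
\end{scope}
\end{tikzpicture}
\]
We also write $o,o'$ for the incoming and outgoing edges of the overpass, and
$u,u'$ for those of the underpass.

Bigelow replaces each crossing by the formal sum
\begin{equation}\label{eq:rule}
q^{\eps}\,[ac,bd]
+q\,\bigl([bc]-[bd]-[\ ]\bigr)
+q^{-1}\bigl([ad]-[ac]-[\ ]\bigr).
\end{equation}
A bracket lists the pairs of ends to be joined, and the remaining ends are
left loose. A \emph{state} $D$ is a choice of one of the seven terms at each
crossing. We view it as a diagram without crossings, and write $\lambda_D$ for
the product of the chosen coefficients.

\begin{defn}
A state is \emph{good} if it has no closed loop and it connects the two
boundary points. Put $\Delta(T)=\sum_{D\text{ good}}\lambda_D$.
\end{defn}

Only the coefficient of the oriented smoothing $[ac,bd]$ depends on $\eps$, so
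$\Delta$ satisfies the skein relation \eqref{eq:skein}.

The \emph{writhe} $w(T)$ is the sum of the signs of the crossings.
To obtain the \emph{turning number} $\tau(T)$, smooth all crossings and count
the resulting loops, with sign $+1$ if counterclockwise and $-1$ if clockwise.

\section{An exterior algebra}
\label{sec:ext}

If $T$ has a closed component that meets no crossing, then every state has a
loop and $\Delta(T)=0$. In this section we assume there is no such component.

We work in the exterior algebra of the $\mathbf C(q)$-vector space with basis
the edges of $T$, and omit the wedge signs. Let $x$ be the edge entering the
disk and $y$ the edge leaving it. Every edge other than $x$ occurs exactly
once as a $c$ or a $d$, so the top exterior power is spanned by
\[
\Omega=x\prod cd .
\]
All such products run over the crossings. Their order is irrelevant, since
elements of degree two commute.

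Each join in \eqref{eq:rule} goes from an incoming edge to an outgoing one, so
a state $D$ consists of directed paths and loops. Let $p(e)$ be the edge
preceding $e$ in $D$, or $0$ if there is none, and put
\[
\omega_D=\prod\bigl(c-p(c)\bigr)\bigl(d-p(d)\bigr),
\qquad
\omega=\sum_D\lambda_D\,\omega_D ,
\]
where the sum is over all states.

\begin{lem}\label{lem:det}
$y\,\omega=\Delta(T)\,\Omega$.
\end{lem}

\begin{proof}
If $D$ has a loop, then the factors $e-p(e)$ along the loop sum to zero, so
$\omega_D=0$. Suppose it has none. By subtracting factors of $\omega_D$ from
$y$, we get $y\,\omega_D=r\,\omega_D$, where $r$ is the first edge of the path
through $y$. If $D$ is not good, then $r\ne x$, so $r$ is itself a factor of
$\omega_D$ and the product is zero. If $D$ is good, then $r=x$. Order the edges
so that they increase along each path. The factors of $x\,\omega_D$ then form a
unitriangular matrix, so $x\,\omega_D=\Omega$.
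\end{proof}

To each crossing we attach the two vectors
\[
\alpha=o+o',\qquad \beta=q^{\eps}(a+b)+q^{-\eps}(c+d).
\]

\begin{lem}\label{lem:factor}
$\omega=\prod\eps\,\alpha\beta$.
\end{lem}

\begin{proof}
The choices at different crossings are independent, so $\omega$ is a product
of seven-term sums, one for each crossing. The two parentheses in
\eqref{eq:rule} give
\begin{align*}
(c-b)d-c(d-b)-cd&=-(b+c)(d-b),\\
c(d-a)-(c-a)d-cd&=-(c-a)(a+d).
\end{align*}
The seven-term sum is therefore
\[
q^{\eps}(c-a)(d-b)-q\,(b+c)(d-b)-q^{-1}(c-a)(a+d).
\]
Combine the two terms with the same power of $q$, and use $vv'=v(v+v')=(v+v')v'$
for vectors $v,v'$. If $\eps=1$, then $\alpha=a+d$ and we get
\[
-q\,(a+b)(d-b)-q^{-1}(c-a)\,\alpha
=-q\,(a+b)\,\alpha-q^{-1}(c+d)\,\alpha=\alpha\beta .
\]
If $\eps=-1$, then $\alpha=b+c$ and we get
\[
-q^{-1}(c-a)(a+b)-q\,\alpha\,(d-b)
=-q^{-1}\alpha\,(a+b)-q\,\alpha\,(c+d)=-\alpha\beta . \qedhere
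\]
\end{proof}

\section{The main result}
\label{sec:main}

We evaluate $\Delta$ on two kinds of diagram. Shade the regions of $T$ like a
checkerboard, and let $\chi(e)$ be $1$ or $-1$ according as the region to the
left of the edge $e$ is shaded or not. At each crossing
$\chi(a)=\chi(c)=-\chi(b)=-\chi(d)$. Hence the linear extension of $\chi$
vanishes on every $\alpha$ and every $\beta$.

\begin{lem}\label{lem:split}
If $T$ has a closed component $K$ that never passes under another component,
then $\Delta(T)=0$.
\end{lem}

\begin{proof}
We may assume that every closed component meets a crossing. If $K$ has $m$
edges, then it passes through a crossing $m$ times. Take the factor $\alpha$ at
each of its overpasses, and the factor $\beta$ at each of its underpasses,
which are all self-crossings. These $m$ factors of $\omega$ lie in the
$m$-dimensional span of the edges of $K$. They also lie in the kernel of
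$\chi$, which is nonzero on that span. So they are linearly dependent, and
$\omega=0$.
\end{proof}

Call $T$ \emph{ascending} if it has no closed component and its strand meets
each crossing first as an underpass. In that case $\hat T$ is the unknot.

\begin{lem}\label{lem:asc}
If $T$ is ascending, then $\Delta(T)=(-q)^{w(T)}$.
\end{lem}

\begin{proof}
Let $T$ have $n$ crossings, and order its $2n+1$ edges along the strand.
At each crossing $u<u'\le o<o'$, so the earliest terms of $\alpha$ and $\beta$
are $o$ and $q^{\eps}u$. Every edge other than $y$ occurs exactly once as an
$o$ or a $u$. Thus the factors of $y\,\omega$ form a triangular matrix, and
\[
y\,\omega=y\prod\eps\,q^{\eps}ou=q^{w(T)}\,y\prod ab .
\]
Sending each edge to the next, and $y$ to $x$, is a cycle of odd length and so
an even permutation. It takes $a$ to $d$ and $b$ to $c$. Therefore
$y\prod ab=x\prod dc=(-1)^n\Omega$. Finally, $n\equiv w(T)\pmod 2$.
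\end{proof}

For completeness we prove Whitney's formula, using Hopf's method of secants
\cite{hopf}.

\begin{lem}\label{lem:whitney}
If $T$ is ascending, then $w(T)=\tau(T)$.
\end{lem}

\begin{proof}
Draw the strand as an immersion $\gamma$ of $[0,1]$ that runs from the lowest
point of the disk to the highest and is vertical at both ends. On the triangle
$0\le s\le t\le1$ consider the vector field $(\gamma(t)-\gamma(s))/(t-s)$,
extended by $\gamma'(t)$ on the diagonal. Its zeros are the crossings.
The index of a zero is the sign of $\det(\gamma'(t),\gamma'(s))$, which is
$\eps$ because the later passage is the overpass. On the sides $s=0$ and $t=1$
the field points into the upper half-plane. Hence $\gamma'$ makes $w(T)$ full
turns.

Smoothing the crossings does not change the total rotation of the tangent.
Afterwards the embedded arc contributes $0$, by the argument just given, and
each embedded loop contributes $\pm1$ according to its orientation. So the
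number of turns is also $\tau(T)$.
\end{proof}

\begin{thm}[Bigelow]\label{thm:main}
Every oriented tangle diagram $T$ with two endpoints satisfies
\[
(-q)^{-\tau(T)}\Delta(T)=\nabla(\hat T).
\]
\end{thm}

\begin{proof}
We induct on the number of crossings. Switching or smoothing a crossing
preserves $\tau$, so both sides satisfy the skein relation. The smoothed
diagram has fewer crossings, so by induction the difference of the two sides
is unchanged when a crossing is switched.

If $T$ has a closed component, switch crossings to put it above all other
components. Then $\hat T$ is split, and both sides are $0$ by
Lemma~\ref{lem:split}. Otherwise, switch crossings to make $T$ ascending.
Then both sides are $1$ by Lemmas~\ref{lem:asc} and~\ref{lem:whitney}.
A diagram without crossings needs no switches, so this also starts the
induction.
\end{proof}

\section{Tangles with more endpoints}
\label{sec:tangles}

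We recall the space $\mathcal P'_{2k}$ of \cite{big}. It is spanned by isotopy
classes of diagrams in the disk with $2k$ boundary points and no crossings,
loose ends being allowed. A \emph{dotted strand} means a strand minus the same
strand broken in the middle. There are three local relations:
\begin{itemize}
\item a diagram containing a closed loop is zero;
\item an arc with two loose ends may be erased;
\item reconnecting two adjacent dotted strands by a saddle move multiplies a
diagram by $-1$.
\end{itemize}
For an oriented diagram $T$ with $2k$ endpoints, $\Delta(T)$ now denotes the
vector $\sum_D\lambda_D D\in\mathcal P'_{2k}$, summed over all states.
It satisfies the skein relation for the same reason as before.

Number the incoming endpoints from $1$ to $k$, and likewise the outgoing ones.
Let $I$ and $J$ be sets of $m$ incoming and $m$ outgoing endpoints.
Suppose that a bijection $\pi\colon I\to J$ can be drawn with disjoint strands.
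(Such a $\pi$ exists: repeatedly join a point of $I$ to an adjacent point of
$J$.) Let $E_\pi$ consist of these strands, dotted, together with a short loose
arc at every other endpoint. Define $\sgn(\pi)$ using the orders on $I$
and $J$.

\begin{lem}
The vector $E_{I,J}=\sgn(\pi)E_\pi$ does not depend on $\pi$.
\end{lem}

\begin{proof}
Any two noncrossing matchings of the $2m$ points are related by saddle moves:
one move will join a given pair of neighbors, and we can then induct.
Counting around the circle, each such matching is a bijection from the points
in odd position to those in even position, and a saddle move changes it by a
transposition. Suppose the union of the matchings $\pi$ and $\pi'$ has $\ell$
cycles. The corresponding bijections from odd to even points have relative
sign $(-1)^{m-\ell}$, so $E_\pi=(-1)^{m-\ell}E_{\pi'}$.
But $(-1)^{m-\ell}$ is also the sign of $\pi^{-1}\pi'$.
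\end{proof}

Assume again that every closed component meets a crossing.
Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be the edges entering and leaving the
disk, and put $\Omega=x_1\cdots x_k\prod cd$. The definition of $\omega$ and
Lemma~\ref{lem:factor} are unchanged. Let $v_{I,J}$ be the product
$x_1\cdots x_k$ with the factors indexed by $I$ replaced, in order, by the
$y_j$ with $j\in J$.

\begin{lem}\label{lem:minors}
$\Delta(T)=\sum_{I,J}\Delta_{I,J}E_{I,J}$, where the scalars $\Delta_{I,J}$ are
given by $v_{I,J}\,\omega=\Delta_{I,J}\,\Omega$.
\end{lem}

\begin{proof}
A state with a loop contributes zero to both sides. In any other state $D$,
write each path between boundary points as a dotted strand plus a broken one.
This gives $D=\sum E_\pi$, with one term for each subset of those paths.
On the other hand, as in Lemma~\ref{lem:det}, we may replace each $y_j$ in
$v_{I,J}\,\omega_D$ by the first edge of its path. The result is
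$\sgn(\pi)\,\Omega$ if the paths of $D$ induce a bijection $\pi\colon I\to J$,
and zero otherwise.
\end{proof}

So the coefficients of $\Delta(T)$ are minors of an Alexander matrix.
Archibald's invariant \cite{arch,df} is also built from such minors, in keeping
with the parallel reported in \cite{big}. Invariance now reduces to the
familiar invariance of Alexander colorings.

\begin{thm}[Bigelow]
The vector $\Delta(T)$ is unchanged by all oriented Reidemeister moves of
types II and III. A counterclockwise curl multiplies it by $-q$, and a
clockwise curl by $-q^{-1}$.
\end{thm}

\begin{proof}
The definitions are local, so we may regard the two sides of a move as tangles
in their own right. By the skein relation, switching the crossing of a curl
does not change its value, since the smoothing contains a loop. We may thus
assume that, on traversing the strands in a suitable order, we meet each
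crossing first as an overpass.

In the resulting order on edges, the latest terms of $\alpha$ and $\beta$ are
$o'$ and $q^{-\eps}u'$. Since $\eps\,o'u'=-cd$, triangularity gives
$x_1\cdots x_k\,\omega=(-q)^{-w}\Omega$, where $w$ is the writhe. It also shows
that the equations $\alpha=\beta=0$ determine each $y_j$ as a linear
combination of the $x_i$. Substituting these combinations into $v_{I,J}$ does
not change $v_{I,J}\,\omega$. By Lemma~\ref{lem:minors}, they therefore
determine $(-q)^{w}\Delta$. We check that they are the same on the two sides of
each move.

Choose shadings that agree along the boundary, and label each edge $e$ by
$\bar e=\chi(e)e$. The equations become
\begin{equation}\label{eq:color}
\bar o'=\bar o,\qquad \bar u'-\bar o=q^{2\eps}(\bar u-\bar o).
\end{equation}
In words, an overpass keeps its label $\bar o$, and going beneath it from its
right to its left applies the dilation with center $\bar o$ and ratio $q^2$.
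In move~I the label is unchanged, because a dilation fixes its center.
In move~II a dilation is followed by its inverse. In move~III the crossing of
the two lower strands passes from the right of the top strand to its left.
For given boundary labels, this applies one dilation to all four labels at
that crossing, which does not affect whether \eqref{eq:color} holds.

Thus $(-q)^w\Delta$ is invariant under all three moves. Moves~II and~III
preserve $w$. A curl met first as an overpass has sign $-1$ if it is
counterclockwise and $+1$ if it is clockwise, which gives the stated factors.
\end{proof}

\end{document}
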